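# Growing Quasicrystals in the Presence of Mistakes

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Can a quasicrystal keep its long-range order if it grows fast, makes mistakes at a fixed rate, and never gets a chance to anneal? The review by Grimm and Joseph [1] suggests that it cannot. It concludes that local algorithms appear unable to produce ideal quasiperiodic structures without defects. It also describes the argument of Sekimoto and Kalugin, by which noise at the surface makes the phason fluctuations of a three-dimensional sample diverge logarithmically, so that Bragg peaks degrade into power laws. The remedy discussed there, due to Joseph and Elser [2], is reversible growth in the limit of vanishing velocity.

Much has since been learned about growth *without* mistakes. Building on the forced-tile rules of Onoda et al. [3], Jeong [4] obtained decagonal quasicrystals from a special seed. Hann, Socolar and Steinhardt [5] gave geometric and numerical evidence that a defective seed forces an icosahedral tiling with a vanishing density of defects. Fernique and Galanov [6] proved that, in the Golden-Octagonal tilings, everything forced by a finite patch can be grown locally from a suitable seed. All these results assume that the rule is always obeyed. Wrong attachments are discussed qualitatively in [5], but we know of no rule that has been shown to preserve quasiperiodic order at a fixed positive error rate.

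Here we construct such a rule for every three-dimensional cut-and-project structure with algebraic data and a polytopal window, including the icosahedral and decagonal ones. Growth starts from one site, is irreversible, and advances by one layer per time step. If each attachment may go wrong with probability $\varepsilon$, then, with probability $1-O(\varepsilon)$, the infinite sample has defect density $O(\varepsilon)$, phason fluctuations that stay bounded in every moment, and Bragg peaks. The price is one bit of decoration per site, which is non-zero only at an arbitrarily low concentration. In particular, locality, irreversibility and noise do not by themselves imply diverging phason fluctuations.

The method comes from reliable computation. Hierarchical self-simulation is due to Gács [7, 8], who also combined it with Toom's voting rule [9] in two dimensions [7]; see also [10, 11]. We use von Neumann's replicated processors [12], and the error islands and variable block sizes of Gács in the form given by Durand, Romashchenko and Shen [13]. Multiscale proofs of the stability of Toom's rule go back to [14, 15]. Miękisz and Taati [16] used a reliable automaton to construct *equilibrium* quasicrystals in four dimensions.

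These automata live on a medium that is given in advance. A growth front starts from a point, and its edges recede at constant speed. Each level of the hierarchy must therefore be created in the presence of noise, must heal along free edges, and must not be much slower than the lowest level. Moreover, an irrational pattern has to be delivered exactly to each site.

Section 2 states the model and the theorem. Section 3 sorts the mistakes by size, and Sect. 4 defines the rule. Sections 5 to 7 contain the proof, and we close with the limitations of the result.

## 2 Ideal Structures and Imperfect Growth

We write $|\cdot|$ for the maximum norm and $K_t=\{v\in\mathbb Z^3:|v|\le t\}$.

After a permutation of coordinates, a three-dimensional subspace of $\mathbb R^{3+m}$ is the graph of an $m\times3$ matrix $A$. Let $\Pi$ be a linear projection onto this subspace, $\theta\in\mathbb R^m$ an offset, and $\Omega\subset\mathbb R^m$ a bounded window. The ideal structure has atoms at
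$$\Pi(v,w),\qquad (v,w)\in\mathbb Z^3\times\mathbb Z^m,\quad w-Av-\theta\in\Omega .$$
We call it *algebraic* if $A$ and $\theta$ have algebraic entries and $\Omega$ is a finite Boolean combination of half-spaces with algebraic coefficients. With algebraic offsets, this covers the vertex sets of the icosahedral rhombohedron tiling and of periodic stacks of Penrose or Ammann–Beenker tilings.

The atoms with the same $v$ form a bounded cluster near the point $(v,Av)$ of a fixed lattice. We describe this cluster by its *height* $h^*(v)=\lfloor Av+\theta\rfloor$ and its *symbol* $x^*(v)$. The symbol lists the vectors $w-h^*(v)$ of its atoms and the three increments $h^*(v+e_i)-h^*(v)$. Thus $x^*(v)=\Psi(Av+\theta)$ for a $\mathbb Z^m$-periodic function $\Psi$ with finitely many values.

**Growth.** Initially only the origin is occupied, in its ideal state. At time $t$ the shell $K_t\setminus K_{t-1}$ is added. Each new site receives a symbol $x(v)$, a height $h(v)\in\mathbb Z^m$, and a *mark* in $\{0,1\}$, which one may picture as a chemical substitution. These data never change afterwards. The atoms of $v$ sit at $\Pi(v,h(v)+w)$, for the vectors $w$ listed in $x(v)$.

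A *local rule* prescribes the state of $v$ from the relative positions and the states of the sites of $K_{t-1}$ within a fixed distance of $v$. It must commute with adding a constant to all heights. It therefore has no direct access to absolute positions or to the phason coordinate $h(v)-Av-\theta$.

**Mistakes.** Each site is a *fault* with probability $\varepsilon$, independently. At a fault, the symbol and the mark are arbitrary, and the height may differ from the prescribed one by at most a fixed constant $H$. These values may be chosen by an adversary who knows the whole set $F$ of faults. A site is a *defect* if $(x(v),h(v))\ne(x^*(v),h^*(v))$.

Let $\mathcal F_t(\kappa)$ be the sum of $e^{-2\pi i\kappa\cdot y}$ over the atoms $y$ belonging to sites of $K_t$, divided by the number of these sites. Let $\mathcal F_t^*(\kappa)$ be the same quantity for the ideal structure.

**Theorem.** *For every algebraic ideal structure, every $H$ and every $\eta>0$, there are a local rule and constants $\varepsilon_0>0$, $C$ and $C_\gamma$ $(\gamma\ge1)$ with the following property. For $0\le\varepsilon\le\varepsilon_0$ there is an event $G$, depending only on $F$, with $\mathbb P(G)\ge1-C\varepsilon$, such that, whatever the adversary does:*

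*(a) $\mathbb P(G\text{ holds and }v\text{ is a defect})\le C\varepsilon$ for all $v$. Almost surely on $G$, the defects have upper density at most $C\varepsilon$.*

*(b) $\sup_v\mathbb E\big[\,|h(v)-h^*(v)|^\gamma\,\mathbf 1_G\big]\le C_\gamma\,\varepsilon$ for all $\gamma\ge1$.*

*(c) Almost surely on $G$, $\ \limsup_{t\to\infty}\sup_\kappa|\mathcal F_t(\kappa)-\mathcal F^*_t(\kappa)|\le C\varepsilon$.*

*(d) Almost surely, the marked sites have upper density at most $\eta+\varepsilon$.*

The order $\varepsilon$ in (a) is optimal, since the adversary can make every fault a defect. Part (b) bounds the phason fluctuations uniformly in the size of the sample. By (c), every Bragg peak whose ideal amplitude exceeds $C\varepsilon$ survives at exactly its ideal position, with an intensity of the order of the squared volume.

The rule will pass around short descriptions of large patches. Let $\mathbb K$ be a real number field containing all the data. For an integer $L\ge1$, call $\phi\in\mathbb K^m\cap[0,1)^m$ an *$L$-name of $v$* if
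$$\Psi(\phi+Au)=x^*(v+u)\qquad\text{for all }u\in K_L .$$
The point $Av+\theta \bmod 1$ is an $L$-name of $v$ for every $L$. If $\phi$ is an $L$-name of $v$, then $\phi+Au \bmod 1$ is an $(L-|u|)$-name of $v+u$. Names can also be shortened without any rounding error.

**Lemma 1.** *Given $\phi\in\mathbb K^m\cap[0,1)^m$ and $L$ in binary, one can compute in polynomial time a point $\phi'\in\mathbb K^m\cap[0,1)^m$ of $O(\log 2L)$ bits with $\Psi(\phi'+Au)=\Psi(\phi+Au)$ for all $u\in K_L$.*

*Proof.* On $[0,1)^m$, the function $\Psi$ depends only on the signs of finitely many affine forms $\lambda_i(\cdot)-c_i$ over $\mathbb K$, among which we include the coordinates. It suffices to preserve the position of each $\lambda_i(\phi)$ relative to the thresholds $c_i-\lambda_i(Au-w)$, where $u,w$ are integer vectors with $|u|\le L$ and $|w|\le\mathrm{const}\cdot L$.

By Liouville's inequality, non-zero differences among these numbers are at least $2^{-P}$, with $P$ polynomial in the input length. After rational approximation of the coefficients to polynomially many bits, finding the nearest threshold on either side of $\lambda_i(\phi)$ is thus an integer linear program in $m+3$ variables. Integer programs with a fixed number of variables are solvable in polynomial time [17].

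The nearest thresholds define a bounded, relatively open polytope containing $\phi$, by a bounded number of equations and inequalities of $O(\log 2L)$ bits. Take for $\phi'$ the barycentre of the vertices of its closure. ∎

## 3 Islands of Faults

The six faces of the cube will grow independently of each other. We treat the top face, which sweeps out the pyramid $|v_1|,|v_2|<v_3$. Sites on the edges of the cube are assigned to an adjacent face by a fixed priority, and their states are never read.

Fix the absolute constants
$$s=100,\quad r=101,\quad c=104,\quad N=40(2r+1)^2,\quad W=(2r+1)^2(2N-1).$$
Throughout, $q$ is an odd integer that is sufficiently large in terms of the ideal structure and $\eta$, and $\varepsilon$ is sufficiently small in terms of $q$. For $k\ge0$ put
$$\ell_k=q^{2(k+1)},\qquad Q_k=\ell_k^2,\qquad U_k=Q_k+(N+2)\ell_k,$$
$$M_k=\prod_{i<k}Q_i,\quad L_k=qM_k,\quad T_k=\prod_{i<k}U_i,\quad \alpha_k=q^{k+1}M_k,\quad \beta_k=\frac{\alpha_{k+1}}{10}.$$
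Since $\sum_k(N+2)/\ell_k$ is small,
$$M_k\le T_k\le2M_k .\tag{1}$$
This bound on the accumulated slowdown lets every level keep up with the edges of the face.

Unless we count sites or cells, distances refer to the metric
$$d(v,v')=\max\big(|v_1-v_1'|/q,\ |v_2-v_2'|/q,\ |v_3-v_3'|\big).$$
We write $E^{+a}$ for the closed $a$-neighbourhood of a set $E$.

Following [13], let $F_0=F$ and
$$F_{j+1}=\{v\in F_j:\ \alpha_j<d(v,v')\le\beta_j\text{ for some }v'\in F_j\},\qquad E_j=F_j\setminus F_{j+1}.$$
As $\beta_j>2\alpha_j$, the set $E_j$ splits into *islands of rank $j$*, of diameter at most $\alpha_j$ and at mutual distances greater than $\beta_j$.

The event $v\in F_j$ depends only on the faults within distance $\sum_{i<j}\beta_i<\alpha_j/2$ of $v$. Its probability $P_j$ therefore satisfies $P_{j+1}\le q^2(3\beta_j)^3P_j^2$. Since $\log\beta_j=O((j+1)^2\log q)$, the series $\sum_j2^{-j}\log\beta_j$ converges. Hence $P_j\le(\varepsilon/\varepsilon_1)^{2^j}$ for some $\varepsilon_1=\varepsilon_1(q)>0$. With $\varepsilon_0=\varepsilon_1/2$ we obtain
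$$P_j\le(\varepsilon/\varepsilon_0)\,2^{-2^j}\qquad(\varepsilon\le\varepsilon_0).\tag{2}$$

Let $G$ be the event that, for each of the six faces, $F=\bigcup_jE_j$ and no $F_j$ has a point within distance $q\alpha_{j+1}$ of the origin. By (2), the first condition holds almost surely, and $\mathbb P(G)\ge1-C\varepsilon$.

## 4 A Hierarchical Growth Rule

### 4.1 Cells and Blocks

Partition $\mathbb Z^3$ into boxes of $L_k\times L_k\times T_k$ sites. The box $(X,Y,Z)$ has the centre of its bottom layer at $(L_kX,L_kY,T_kZ)$. We call this point its *location*, and measure distances between boxes by their locations. A box is a *cell of level $k$* if it lies inside the pyramid.

The cells in layer $Z$ form a square $|X|,|Y|\le w_k(Z)$, where
$$w_k(Z)=\big\lfloor (T_kZ-(L_k+1)/2)/L_k\big\rfloor .$$
By (1), $w_k$ increases by at most one per layer. The lowest cell is unique and has $Z\le q$; we call it the *apex*. The *predecessors* of $(X,Y,Z)$ are the boxes $((X,Y)+e,Z-1)$ with $e\in\mathbb Z^2$, $|e|\le r$.

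A box of level $k+1$ is a *block* of $Q_k\times Q_k\times U_k$ boxes of level $k$. The block is *complete* if all of these are cells, that is, if it is itself a cell. The *address* of a level-$k$ cell is $(X,Y,Z)$ modulo $(Q_k,Q_k,U_k)$. It gives the place of the cell in its block, and its third entry is the *phase*.

### 4.2 The Rule of Level $k$

States of level $k$ are words of $b_k$ bits. We define a function $f_k$ that computes a state from the $(2r+1)^2$ words of the predecessors. Its value always has last bit $1$, while boxes that are not cells are represented by the zero word. In this way $f_k$ sees the edges of the previous layer. On inputs that fit no possible geometry it returns a fixed word. We drop the index $k$ from $Q,U,\ell$.

*(i) Addresses.* We run Toom's rule on a torus that is folded onto the square. Double the interval $[-w,w]$ to an oriented circle $[-w,w]\times\{+,-\}$, which runs to the right on $+$ and back on $-$. Doing so in both coordinates gives each cell four *sheets*. The cell stores one address register per sheet.

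A register has three *parents* in the previous layer. Parent 0 belongs to the nearest cell and lies on the same sheet. Parents 1 and 2 are obtained from it by advancing $s$ steps along the first or the second circle. Each parent proposes its own content plus the vector from its cell to the present cell. The register takes a value proposed at least twice, or $0$ if there is none. The apex, which sees only zero words, writes its true address.

All remaining operations are directed by the new content of the first register.

*(ii) Flags.* A cell has one flag for each lateral direction. In phase 0, the flag is on if and only if the cell lies on the corresponding border line of its block. Later, it is on if and only if it was on in the cell beneath, or in that cell's neighbour in this direction within the same block.

Without errors, all flags of a complete block are on from phase $Q$ onwards. In an incomplete block, one border line contains no cell in phase 0, so the corresponding flag stays off. A flag depends only on its own row or column.

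*(iii) Processors.* Relative to the centre of a block, the lateral positions $(i\ell+j,i\ell)$ with $0\le j<\ell/4$ form the tape of *processor* $i$, for $1\le i\le N$. These cells store a tape symbol, and possibly the head, of a Turing machine $\mathcal M$ specified below.

The *output* of a processor is the following word of $b_{k+1}$ bits. Bit $j$ is $1$ if, in the last layer of the block, tape position $j$ is a cell, carries the symbol $1$, and has all four flags on.

*(iv) Messages.* Each cell has $W$ one-bit *tracks*, indexed by $(e,\delta)\in\mathbb Z^2\times\mathbb Z$ with $|e|\le r$ and $|\delta|<N$. In phase 0, the outputs in the layer beneath are copied onto all tracks, and all other track bits are cleared. We call each copy of an output a *message*.

During phases $1,\dots,Q+N\ell$, track $(e,\delta)$ is translated rigidly by the total vector $-Qe+\delta\ell(1,1)$. It moves monotonically in each coordinate, by at most $r$ cells per step. Thus processor $i$ receives, on track $(e,i-i')$, the output of processor $i'$ of the predecessor block at offset $e$.

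*(v) Computation.* In the next phase, tape position $j$ of processor $i$ is overwritten with the $W$ track bits beneath it and the $j$-th letter of a binary description of $(\mathcal M,q,k+1,i)$, padded with blanks. The head is placed at $j=0$. Each later phase performs one step of $\mathcal M$, confined to the tape.

*(vi) Names.* Each state begins with a *name field*. It consists of a counter $0\le\tau\le4qU$ and a point that is meant to be a $(\tau rL_k)$-name of the location of the cell. A cell chooses a predecessor with the largest counter, lowers the counter by one (not below zero), and translates and shortens the name accordingly, using Lemma 1. Malformed counters and names are read as $0$.

Two kinds of cells set $\tau=4qU$ instead. The apex computes its name from $A$ and $\theta$. An *outlet* is the first tape cell of processor 1 in the last phase, provided its four flags are on. It translates and shortens the level-$(k+1)$ name on its tape.

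To make this name available, every cell has a buffer as long as a name field of level $k+1$. The buffer receives the cell's tape bit, followed by the truncated buffer of the right-hand neighbour in the previous layer.

*Choice of the machine.* For any one-tape machine $\mathcal M$ with the input alphabet used in (v), this defines $b_k$ and $f_k$. Evaluating $f_k$ takes one step of $\mathcal M$, arithmetic on numbers of $O((k+1)^2\log q)$ bits, and the algorithm of Lemma 1. It does not involve $f_{k+1}$.

Hence a single machine $\mathcal A$ does the following in time polynomial in $k$, $\log q$ and the size of $\mathcal M$. Started on a tape as in (v), it takes for each $e$ the bitwise majority of the $N$ received words. It applies $f_{k+1}$ to the results, writes the value at the beginning of the tape, and halts. We choose $\mathcal M=\mathcal A$.

For large $q$, the running time and $b_{k+1}$ are less than $\ell_k/4$ for all $k$. So the machine fits on the tape and halts, and the buffers fill, before the last phase. Also, $b_0=O(\log q)$.

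### 4.3 Writing Level Zero in Marks

We use $b=b_0+4$ types of *signals*, one for each sheet and one for each bit of a level-0 state. Split the set $\{(i,i^2):1\le i\le b(b+1)\}$ into $b$ sets $S_1,\dots,S_b$ of $b+1$ points each. For large $q$, all coordinates are less than $q/2$. A non-zero vector is a difference of two points of a parabola in at most one way. Hence $u+S_i$ and $u'+S_{i'}$ share at most one point unless $(u,i)=(u',i')$.

Let $J_t$ be the square $|u|\le t-(q+1)/2$ in layer $t$. The level-0 cells of this layer are located at the points of $q\mathbb Z^2\cap J_t$. Sites of $J_t$ may *request* signals. A request is *granted* unless another request of the same type lies fewer than $q$ sites away in the same layer. The rule marks the union of the sets $u+S_i$ over all granted requests $(u,i)$.

Signal $i$ is *read* at $u\in J_t$ if all of $u+S_i$ is marked. Outside $J_t$ nothing is read. At most one granted signal of each type meets $u+S_i$, so other signals cover at most $b$ of its $b+1$ points. Therefore, *if layer $t$ has no fault within $q$ sites of $u$, the signals read at $u$ are exactly those granted there.*

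To decide on its requests, each $u\in J_t$ forms an *estimate* of $u\bmod q$ on each of the four sheets. For $t\le2q$, the site sees the whole cube and uses the true value.

For $t>2q$, it determines three parents in $J_{t-1}$ as in (i), advancing by $sq$ sites instead of $s$ cells. For each parent it takes the $q\times q$ square in $J_{t-1}$ whose centre is nearest to that parent. If the signal of the parent's sheet is read at exactly one site $u''$ of this square, the parent proposes $u-u''\bmod q$. The estimate is a value proposed at least twice, or $0$ if there is none.

A site requests the signal of each sheet on which its estimate is $0$. If its first estimate is $0$, it also applies $f_0$ to the words read at the sites $u+qe$, $|e|\le r$, of layer $t-1$. It then requests the signals of the non-zero bits of the result.

### 4.4 Symbols and Heights

For $t\le2q$, the rule prescribes the ideal symbol and height. For $t>2q$, a new site $v$ uses the first estimate at the nearest site of $J_t$ to locate the nearest level-0 cell of layer $t-1$, and reads its name. This name predicts the symbols around $v$. It therefore also gives a prediction $g(v',v)$ of $h^*(v)-h^*(v')$ for nearby $v'$. The values of $g$ are bounded whether or not the name is right.

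The site takes its predicted symbol. For $a,a'\in\{\pm1\}$, let $v_{aa'}$ be the site of the pyramid in layer $t-1$ nearest to $v+(asq,a'sq,-1)$. In each component, the prescribed height is
$$h(v)=\max_{a'}\ \min_{a}\ \big[h(v_{aa'})+g(v_{aa'},v)\big].\tag{3}$$
This is an integer-valued version of a familiar error-erasing rule in Toom's class [9].

All prescriptions of Sects. 4.3 and 4.4 depend only on the previously grown sites within $O(q)$ sites of $v$. Together they form a local rule.

The higher levels exist only as patterns of marks. Given a grown sample, let $\xi_0(V)$ be the word read at the location of the level-0 cell $V$. Recursively, let $\xi_{k+1}(V)$ be the most frequent output among the processors of the complete block $V$, with ties broken in a fixed way. Put $\xi_k=0$ on boxes that are not cells. We say that a cell $V$ *obeys its rule* if $\xi_k(V)$ is the value of $f_k$ on the words $\xi_k$ of its predecessors.

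## 5 Healing at the Growth Front

Estimates, addresses and heights can be treated together by tracing errors backwards in time.

A *game of level $k$* consists of *positions*, arranged in layers $T_k$ apart. Each position has a location and one of at most four sheets. A position above the lowest layer has several *options*. An option is a set of positions in the previous layer within distance $cM_k$. A *path* goes downwards, moving at each step to a member of an option.

Positions may be *correct* or not, and *blocked* or not. We require that an unblocked position is correct if it lies in the lowest layer, or if all members of one of its options are correct. There are three instances.

* **Addresses of level $k$.** The positions are the registers, and a register is correct if it holds the true address. Option $i$ consists of the two parents other than parent $i$. A cell, with its registers, is blocked if it or one of its predecessor cells does not obey its rule.
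* **Estimates** ($k=0$, $t\ge2q$). The positions are the sites of $J_t$ with a sheet, and they are correct if the estimate is. Option $i$ consists of all positions within $2q$ sites of one of the two parents other than parent $i$, on the sheet of that parent. Positions in $F^{+c}$ are blocked. The requirement holds because a parent surrounded by correct estimates, with no fault nearby, finds exactly one signal in its square, at a point of $q\mathbb Z^2$.
* **Heights** ($k=0$, $t\ge2q$). Let $\Delta$ be a component of $h-h^*$. A site is blocked if it is a fault or one of its predictions is wrong. At all other sites with $t>2q$, (3) gives $\Delta(v)=\max_{a'}\min_a\Delta(v_{aa'})$. In one game, correct means $\Delta\le0$ and an option fixes $a$. In a second game, correct means $\Delta\ge0$ and an option fixes $a'$.

In each game, a single distant target can be avoided.

**Lemma 2.** *Put $M=M_k$. Let the position $p'$ lie $n\ge1$ layers below $p$, and let the location of $p$ have $v_3\ge10^4qnM$. Then there is a choice of option (that is, of $i$, $a$ or $a'$) with the following property. No path from $p$ that deviates from this choice in at most $n/100$ steps ends on the sheet of $p'$ within distance $nM/100$ of $p'$.*

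*Proof.* A path with such an end has between $0.99n$ and $1.01n$ steps. The layers it visits have half-width greater than $9000nM$. In each lateral coordinate it therefore stays far from at least one edge, namely the one opposite to the sign of that coordinate of $p$. We measure lateral coordinates in units of $L_k$ sites.

For addresses and estimates, cut each circle at this edge and unroll it. The unrolled coordinate is $X$ on $+$, and $\pm2w-X$ plus a constant on $-$, where $w$ is the current half-width. A step through parent $0$, $1$ or $2$ changes the unrolled coordinates by $(0,0)$, $(s,0)$ or $(0,s)$, up to an error of at most $3$ in each. The unrolled coordinates of the end point and of $p'$ differ by at most $3n/100$.

Let $(sy_1,sy_2)$ be the unrolled displacement from $p$ to $p'$, and put $y_0=n-y_1-y_2$. Choose $i$ with $y_i\ge n/3$. Let $n_0,n_1,n_2$ count the steps through the three parents. Then $|n_1-y_1|$ and $|n_2-y_2|$ are at most $0.031n$, so $|n_0-y_0|\le0.08n$. Hence $n_i>n/4$. This is a contradiction, because option $i$ excludes parent $i$.

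For heights, we may assume by symmetry that the options fix $a$ and that the left edge is out of reach. A step with $a=-1$ changes the first coordinate by $-s$. A step with $a=1$ changes it by an amount in $[-1,s]$. So the choice $a=-1$ gives a total displacement of at most $-97n$, and the choice $a=1$ gives at least $-3n$. Take $a=-1$ if the displacement of $p'$ is at least $-50n$, and $a=1$ otherwise. ∎

The next lemma avoids islands of all ranks at once. Put $C_0=10^{15}$.

**Lemma 3.** *Assume $G$. Suppose that the blocked positions of a game of level $k$ lie in $\bigcup_{j\ge k}E_j^{+a_j}$, where*
$$\alpha_j\le a_j\le q^{-(j+1)/2}\beta_j .\tag{4}$$
*Then all incorrect positions lie in $\bigcup_{j\ge k}E_j^{+C_0a_j}$.*

*Proof.* Put $M=M_k$, and let $p$ lie outside the latter set. We give a strategy for choosing options under which no path from $p$ meets a blocked position. This suffices. If $p$ were incorrect, we could always move to an incorrect member of the chosen option, and would arrive at an incorrect unblocked position in the lowest layer.

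Number the sheets $\sigma=1,\dots,4$. An *obstacle of class $(j,\sigma)$* is the set of blocked positions on sheet $\sigma$ within distance $a_j$ of one island of rank $j$. In each non-empty obstacle $O$ fix a position $p_O$. Assign to the class the number
$$n=1000^\sigma\lceil a_j/M\rceil .$$
Then $O$ has diameter at most $3a_j\le nM/100$, and $nM\le2\cdot10^{12}a_j$. Order the classes lexicographically. By (4), $n$ grows by a factor of at least $1000$ from each class to the next.

The obstacle $O$ is *activated* when the path is exactly $n$ layers above $p_O$ and within distance $2cnM$ of it. It then stays active for $2n$ steps. On $G$, the point of activation has $v_3\ge9q\beta_j$, so Lemma 2 provides an option for avoiding $O$.

Between two activations in the same class, the path travels at least $\beta_j-2a_j-4cnM\ge\beta_j/2$. This takes at least $\beta_j/(2cM)>2n$ steps. So at most one obstacle of each class is active at a time. The strategy is to play the option of the active obstacle of lowest class, and any option if none is active.

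While $O$ is active, a lower class with number $n'$ and rank $j'$ takes over for at most $2n'(2+4cnM/\beta_{j'})$ steps. Summed over all lower classes, this is at most
$$\frac{4n}{999}+8cn\sum\frac{n'M}{\beta_{j'}}\le\Big(\frac4{999}+O(q^{-1/2})\Big)n<\frac n{100}.$$
By Lemma 2, the path does not meet an obstacle that it has activated.

Suppose the path meets $O$. If $p$ is at least $n$ layers above $p_O$, the path crosses the layer $n$ above $p_O$ within distance $1.01cnM+nM/100\le2cnM$ of $p_O$. So $O$ was activated, a contradiction. Otherwise the path reaches $O$ in at most $1.01n$ steps. Then $p$ is within distance $1.01cnM+a_j\le C_0a_j$ of $E_j$, which was excluded. ∎

## 6 From One Level to the Next

Call a cell *damaged* if it is blocked or has an incorrect register. An undamaged cell performs exactly the operations (ii)–(vi) that belong to its true address.

**Lemma 4.** *Let $V$ be a cell of level $k+1$. Suppose that the damaged level-$k$ cells within distance $10rM_{k+1}$ of $V$ form a set $B$ of diameter at most $\ell_kM_k/(4r)$. Then $V$ obeys its rule. If $B$ is empty, all its processors have the output $\xi_{k+1}(V)$.*

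*Proof.* We consider only blocks that are reached from $V$ by passing to a predecessor at most five times. They lie in the stated ball, as do the messages between them. Call a block *sound* if at least $3N/4$ of its outputs equal its word $\xi_{k+1}$. Recall that this word is zero for an incomplete block.

The set $B$ extends over at most $\ell/(4r)$ cell spacings in each direction. In any block it therefore meets the rows or columns of at most two processors. All other processors have correct flags. In particular, incomplete blocks are sound.

A message is *hit* if one of its bits passes through $B$. The messages on one track move rigidly and are at least $\ell$ cells apart. If two of them were hit, they would be at most $(r+1)\ell/(4r)<\ell$ apart. So at most $W$ messages are hit.

A message between complete blocks stays inside the square of cells, so it arrives unchanged unless it is hit. A zero message that is not hit arrives as zero, even if its route leaves the square.

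Now take a complete block whose predecessors are sound. At most $4W/N<N/5$ of its processors have $N/4$ or more of their incoming messages hit. Discard these, and the two processors mentioned above. More than $3N/4$ processors remain. Each receives the word of each predecessor correctly in more than $N/2$ copies, and computes without error. Hence the block is sound and obeys its rule.

To start this induction, note that $B$ meets at most two layers of blocks, and that these are consecutive. Among the five layers of blocks below $V$, there are thus two consecutive ones that avoid $B$. In the lower one, incomplete blocks have only zero outputs. In the upper one, all processors of a complete block therefore receive identical lists and produce identical outputs. So all blocks of the upper layer are sound, and the induction carries this up to $V$. If $B$ is empty, the last argument applies to $V$ itself. ∎

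Put $\Gamma=2C_0$. Each level enlarges the damage by at most this factor and disposes of one rank.

**Lemma 5.** *On $G$, the incorrect estimates lie in $\bigcup_jE_j^{+C_0\alpha_j}$. For every $k$, the damaged cells of level $k$ lie in*
$$\bigcup_{j\ge k}E_j^{+C_0\Gamma^{k+1}\alpha_j}.$$

*Proof.* The first claim is Lemma 3 with $a_j=\alpha_j$.

We show by induction that the blocked cells of level $k$ lie in $\bigcup_{j\ge k}E_j^{+\Gamma^{k+1}\alpha_j}$. These radii satisfy (4), because $k\le j$ and $\beta_j/\alpha_j=qQ_j/10$. So the claim about damaged cells of level $k$ follows by Lemma 3.

A level-0 cell obeys its rule if there is no fault and no incorrect estimate within distance $1$. This gives the case $k=0$.

For the inductive step, let $V$ be a cell of level $k+1$ whose distance from $E_j$ exceeds $C_0\Gamma^{k+1}\alpha_j+10rM_{k+1}$ for all $j>k$. Within distance $10rM_{k+1}$ of $V$, all damage of level $k$ stems from rank $k$. It stems from at most one island, because $\beta_k=q^{k+2}M_{k+1}/10$. Its diameter is thus at most
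$$3C_0\Gamma^{k+1}q^{k+1}M_k\le\ell_kM_k/(4r).$$
By Lemma 4, $V$ obeys its rule. Hence every blocked cell of level $k+1$ is within distance $C_0\Gamma^{k+1}\alpha_j+11rM_{k+1}\le\Gamma^{k+2}\alpha_j$ of some $E_j$ with $j>k$. ∎

Names travel in the opposite direction, from high levels to low ones. Call a level-$k$ cell *informed* if its counter satisfies $\tau\ge U_k$ and its name is indeed a $(\tau rL_k)$-name of its location. Put $R_k=10qrM_{k+1}$.

**Lemma 6.** *Let $V$ be a level-$k$ cell. Suppose that, within distance $R_k$ of $V$, no level-$k$ cell is damaged and every level-$(k+1)$ cell located no higher than $V$ is informed. Then $V$ is informed.*

*Proof.* The counter of an undamaged cell is at least that of any predecessor minus one. Let $V$ belong to the layer of blocks with index $Z$. If $Z\le q+1$, a chain of fewer than $(q+2)U$ predecessors leads from $V$ to the apex.

If $Z\ge q+2$, the layer of blocks $Z-2$ contains complete blocks. Over three layers of blocks, $w_k$ grows by at most $3UT_k/L_k+1\le Q$. So one of these blocks has its outlet within $3Q$ cells of $V$ laterally, and between $U$ and $2U$ layers below. A chain of predecessors leads from $V$ to this outlet. In both cases $\tau\ge4qU-(q+2)U\ge U$.

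Next, trace the name of $V$ back through the predecessors actually chosen. The counter rises by one at each step. Within $4qU$ steps, and hence within distance $8qrM_{k+1}$, we reach the apex or an outlet.

The name of the apex is right. An outlet has its flags on, so its block is complete. By the last part of Lemma 4, the outlet reads the name field of this block, which is informed. That name has radius at least $U_{k+1}rL_{k+1}\ge4qU_krL_k+L_{k+1}$, so the name of the outlet is right.

On the way back to $V$, each step changes the location by at most $rL_k$ sites and reduces the radius by $rL_k$. So the name of $V$ is right. ∎

## 7 Defects, Phasons and Diffraction

We can now prove the theorem. Assume $G$, and suppose that a level-0 cell is not informed. By Lemma 6, there is a damaged level-0 cell within distance $R_0$, or an uninformed level-1 cell within that distance and located no higher. In the second case we repeat the argument one level up.

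Only finitely many levels have cells below a given layer, so this process stops. For some $k$, it yields a damaged level-$k$ cell within distance $R_0+\dots+R_k\le2R_k$. By Lemma 5, the original cell is within distance $2R_j+M_{j+1}$ of $E_j$ for some $j\ge k$.

Together with the first claim of Lemma 5, this shows that all faults and all sites with a wrong prediction lie in $\bigcup_jE_j^{+\rho_j}$, where
$$\rho_j=3R_j=300\,r\,q^{-(j+1)}\beta_j .$$
These radii satisfy (4). Apply Lemma 3 to both height games, in each component. It follows that, on $G$, all defects of the face lie in
$$\bigcup_jE_j^{+C_0\rho_j}\ \subset\ D:=\bigcup_jF_j^{+C_0\rho_j}.\tag{5}$$

*Part (a).* By (2),
$$\mathbb P(v\in D)\le\sum_jq^2(3C_0\rho_j)^3P_j=O(\varepsilon).$$
The set $D$ is a translation-covariant function of independent variables. By the ergodic theorem, its density along the cubes $K_t$ almost surely equals $\mathbb P(0\in D)$. Summing over the six faces gives (a).

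*Part (b).* Let $\Delta$ be a component of $h-h^*$. The predictions $g$ and the height errors at faults are bounded. So (3) gives $|\Delta(v)|\le C'+\max_{a,a'}|\Delta(v_{aa'})|$ at every site with $t>2q$, for a constant $C'$. On $G$, we have $\Delta=0$ for $t\le2q$. Hence, if $|\Delta(v)|>C'n$, there is a downward path from $v$ consisting of $n+1$ defects.

Take $n=\lceil\beta_J\rceil$. The path has at most $3C_0\rho_j$ sites in the $C_0\rho_j$-neighbourhood of one island of rank $j$. It needs at least $\beta_j/(2c)$ steps to pass between two such neighbourhoods. The ranks $j\le J$ therefore account for at most
$$\sum_{j\le J}3C_0\rho_j\Big(1+\frac{2cn}{\beta_j}\Big)\le3C_0(1+2c)\,n\sum_j\frac{\rho_j}{\beta_j}<n$$
of its sites. By (5), some $F_j$ with $j>J$ has a point within distance $cn+C_0\rho_j\le\beta_j$ of $v$. Thus
$$\mathbb P\big(G,\ |\Delta(v)|>C'\lceil\beta_J\rceil\big)\le\frac{\varepsilon}{\varepsilon_0}\sum_{j>J}q^2(3\beta_j)^3\,2^{-2^j}.$$
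Since $\log\beta_j$ grows only quadratically, the right-hand side remains summable over $J$ after multiplication by $\beta_{J+1}^\gamma$. The values $0<|\Delta(v)|\le C'\lceil\beta_0\rceil$ contribute $O(\varepsilon)$ by (a). This proves (b).

*Part (c).* Only defects contribute to $\mathcal F_t(\kappa)-\mathcal F_t^*(\kappa)$, each with a bounded number of terms of modulus one. So (c) follows from (a).

*Part (d).* In every layer, the granted signals of one type are at least $q$ sites apart. The prescribed marks therefore have upper density at most $b(b+1)/q^2$. This is less than $\eta$ for large $q$, since $b=O(\log q)$. The faults almost surely add at most $\varepsilon$. ∎

## 8 Concluding Remarks

In principle, long-range quasiperiodic order requires neither flawless attachment, nor slow growth, nor annealing. A mistake stays in the bulk for good, but the surface recovers from it. This is consistent with the non-locality results of Penrose and of Dworkin and Shieh [18], which concern growth guided by matching rules alone. It also leaves the Sekimoto–Kalugin argument intact for those models in which the phason field at the surface merely diffuses. In our rule, the front continually receives the ideal pattern from larger scales.

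The result is an existence theorem, not a model of a particular alloy. The range of the rule is finite but very large, and the threshold $\varepsilon_0$ is very small. Unlike the rules of [3–6], ours uses marks, and it adds complete shells of a lattice. Faults change the contents of sites but not the outline of the cube, and overlaps of atoms inside defective regions are not penalized.

Three questions remain open. Can the marks be avoided in three dimensions? Does the theorem hold in the plane, where the front is one-dimensional and Toom's rule is not available? And can a comparable mechanism arise from simple interactions between atoms?
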